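\documentclass{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\X}{\mathfrak X}
\newcommand{\sn}{\mathrel{{\unlhd}{\unlhd}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\sm}{sm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Hall subgroups and a short proof of Wielandt-Hartley's theorem for submaximal \( \X \)-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \( \X \) be a complete class of finite groups, so that subgroups, quotients and extensions of \( \X \)-groups lie in \( \X \). The strong version of Wielandt-Hartley's theorem says that \( N_A(H\cap A)/(H\cap A) \) has no nontrivial \( \X \)-subgroups whenever \( H \) is a maximal \( \X \)-subgroup and \( A \) is a subnormal subgroup of a finite group. We prove it by one short induction, assuming none of its known special cases. The only nonelementary tools are the Schur-Zassenhaus theorem and the Schreier conjecture. The argument gives more: \( H \) is a Hall subgroup of the group generated by all the normalizers \( N_A(H\cap A) \).
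\end{abstract}

\section{Introduction}

This article is devoted to a theorem on the intersections of maximal \( \X \)-subgroups of a group\footnote{All groups below are finite.} with its subnormal subgroups. H.~Wielandt announced it in 1979 \cite[5.4(a)]{Wie3}, and D.~Revin, S.~Skresanov and A.~Vasil'ev \cite{RSV} proved it forty years later by a reduction to an earlier special case. We give a short direct proof, which covers that special case as well and yields a stronger statement. As an application, we answer in part a question from \cite{GRV}. The last section compares the two proofs and records the origin of the ideas we use.

We first recall the setting. In Wielandt's terminology \cite{Wie4}, a nonempty class of groups is \textit{complete} if it contains all subgroups and quotients of its members and all extensions of one member by another. We fix such a class \( \X \) and let \( \pi=\pi(\X) \) be the set of primes dividing the orders of \( \X \)-groups. All \( p \)-groups with \( p\in\pi \) belong to \( \X \), so the groups without nontrivial \( \X \)-subgroups are exactly the \( \pi' \)-groups. The set of maximal \( \X \)-subgroups of \( G \) is denoted by \( \m_\X(G) \), and \( A\sn G \) means that \( A \) is subnormal in \( G \).

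A \textit{Hall \( \pi \)-subgroup} is a \( \pi \)-subgroup whose index has no prime divisors in \( \pi \). Comparing orders, one sees that this property passes to homomorphic images and to intersections with normal subgroups. Hence, for \( A\sn G \),
\begin{equation}\label{Hall}
H \text{ is a Hall \( \pi \)-subgroup of } G
\ \Longrightarrow\
H\cap A \text{ is a Hall \( \pi \)-subgroup of } A.
\end{equation}
Maximal \( \X \)-subgroups behave worse, since \( H\cap A \) need not be \( \X \)-maximal in \( A \) even when \( A \) is normal. The following substitute for (\ref{Hall}) is available.

\begin{theorem}[Wielandt-Hartley's theorem for subnormal subgroups]\label{Subnorm}
Let \( \X \) be a complete class, \( H\in\m_\X(G) \) and \( A\sn G \). Then \( N_A(H\cap A)/(H\cap A) \) has no nontrivial \( \X \)-subgroups.
\end{theorem}

The intersections appearing here have a name.

\begin{definition}
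\normalfont
\cite[p.~170]{Wie3} A subgroup \( H \) of \( G \) is a \textit{submaximal \( \X \)-subgroup}, written \( H\in\sm_\X(G) \), if \( G \) can be embedded as a subnormal subgroup in a group \( G^* \) so that \( H=G\cap H^* \) for some \( H^*\in\m_\X(G^*) \).
\end{definition}

Thus Theorem~\ref{Subnorm} has the following equivalent form.

\begin{theorem}[Wielandt-Hartley's theorem for submaximal \( \X \)-subgroups]\label{Submax}
Let \( \X \) be a complete class and \( H\in\sm_\X(G) \). Then \( N_G(H)/H \) has no nontrivial \( \X \)-subgroups.
\end{theorem}

For normal \( A \), Theorem~\ref{Subnorm} is due to Wielandt \cite[13.2]{Wie4} and, for the class of \( \pi \)-groups, to B.~Hartley \cite[Lemmas~2 and~3]{Hart}. The case \( H\cap A=1 \) was settled by L.~A.~Shemetkov \cite[Theorem~7]{Shem} for \( \pi \)-groups and by W.~Guo and Revin \cite[Proposition~8]{GR} for all complete classes. The proof in \cite{RSV}, the only proof of the full theorem that we know of, rests on this last result and on two further propositions of \cite{GR}.

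Our approach starts from the fact that Theorem~\ref{Subnorm} is obvious when \( H \) is a Hall \( \pi \)-subgroup. It turns out that \( H \) always is one in the part of \( G \) with which the theorem is concerned. For \( H\le G \), put
\[ W_G(H)=\langle\, N_A(H\cap A)\mid A\sn G \,\rangle. \]
Taking \( A=G \) shows that \( H\le W_G(H) \). Recall that a group is \textit{\( \X \)-separable} if it has a subnormal series in which each factor is an \( \X \)-group or a \( \pi' \)-group. This property is inherited by subgroups.

\begin{theorem}[The Hall form of Wielandt-Hartley's theorem]\label{HallForm}
Let \( \X \) be a complete class, \( \pi=\pi(\X) \) and \( H\in\m_\X(G) \). Then \( H \) is a Hall \( \pi \)-subgroup of \( W_G(H) \), and \( W_G(H) \) is \( \X \)-separable.
\end{theorem}

Theorem~\ref{Subnorm} follows at once from Theorem~\ref{HallForm} and (\ref{Hall}). Section~\ref{Proof} contains the complete proof of all three theorems.

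The stronger statement has some uses of its own. First, it extends to submaximal subgroups.

\begin{corollary}\label{HallSubmax}
The conclusion of Theorem~{\rm\ref{HallForm}} holds for all \( H\in\sm_\X(G) \).
\end{corollary}

Next, fix a subnormal series
\begin{equation}\label{series}
G=G_0\ge G_1\ge\dots\ge G_n=1.
\end{equation}
The \textit{projections} of a subgroup \( H \) are the groups \( H^i=(H\cap G_{i-1})G_i/G_i \).

\begin{corollary}\label{Projections}
Let \( H\in\sm_\X(G) \), and let \( E \) be generated by all subgroups \( K \) of \( G \) with \( K^i=H^i \) for \( i=1,\dots,n \). Then \( H \) is a Hall \( \pi \)-subgroup of \( E \), and \( E \) is \( \X \)-separable.
\end{corollary}

Guo, Revin and Vasil'ev \cite[Theorem~3]{GRV} proved this for normal series, together with a bound on the \( \X \)-length of \( E \), and asked whether their theorem holds for subnormal series. Corollary~\ref{Projections} gives a positive answer apart from that bound, which we do not consider.

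\section{The proof of Wielandt-Hartley's theorem}\label{Proof}

Besides basic facts on Hall subgroups and minimal normal subgroups, we use three standard results.
\begin{enumerate}[(A)]
\item \textit{The Schur-Zassenhaus theorem} \cite[Theorems~3.8 and~3.12]{Isaacs}. If \( N \) is a normal \( \pi' \)-subgroup of \( L \) and \( L/N \) is a \( \pi \)-group, then \( N \) has a complement in \( L \), and any two complements are conjugate. (No solvability hypothesis is needed, by the odd order theorem \cite{FT}.)
\item \textit{Invariant Sylow subgroups} \cite[Theorem~3.23]{Isaacs}. If a \( p \)-group \( P \) acts on a \( p' \)-group \( S \), then for every prime \( q \) the set of \( P \)-invariant Sylow \( q \)-subgroups of \( S \) is nonempty, and \( C_S(P) \) is transitive on it.
\item \textit{The Schreier conjecture}, a consequence of the classification of finite simple groups \cite[Theorem~7.1.1]{GLS}. If \( S \) is a nonabelian simple group, then \( \Aut(S)/\Inn(S) \) is solvable.
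\end{enumerate}

Let \( H\in\m_\X(G) \) and \( W=W_G(H) \). For \( A\sn G \), the subgroup \( A_0=A\cap W \) satisfies
\[ A_0\sn W,\qquad H\cap A_0=H\cap A,\qquad N_{A_0}(H\cap A_0)=N_A(H\cap A). \]
If \( H \) is a Hall \( \pi \)-subgroup of \( W \), then by (\ref{Hall}) the group \( H\cap A \) is a Hall \( \pi \)-subgroup of \( A_0 \), and hence of \( N_A(H\cap A) \). So Theorem~\ref{HallForm} implies Theorems~\ref{Subnorm} and~\ref{Submax}. The same relations show that \( W=W_W(H) \). As \( H\in\m_\X(W) \), it remains to prove the following.

\begin{proposition}\label{Main}
If \( H\in\m_\X(G) \) and \( G=W_G(H) \), then \( H \) is a Hall \( \pi \)-subgroup of \( G \), and \( G \) is \( \X \)-separable.
\end{proposition}

\begin{proof}
Take a counterexample with \( |G| \) as small as possible. Then \( G\ne1 \). Let \( M \) be a minimal normal subgroup of \( G \).

\begin{lemma}\label{quotient}
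\( M \) is neither an \( \X \)-group nor a \( \pi' \)-group.
\end{lemma}

\begin{proof}
Assume that it is one or the other, and let bars denote images in \( G/M \). If \( M\in\X \), then \( HM\in\X \) and \( HM=H \). So in either case \( H \) is a Hall \( \pi \)-subgroup of \( HM \).

We check that \( \overline H\in\m_\X(\overline G) \). Let \( HM\le L\le G \) with \( \overline L\in\X \). If \( M\in\X \), then \( L\in\X \) and \( L=H \). If \( M \) is a \( \pi' \)-group, it has a complement \( Y\in\X \) in \( L \) by (A). Both \( Y\cap HM \) and \( H \) complement \( M \) in \( HM \), so after conjugating \( Y \) we have \( H\le Y \). Then \( H=Y \) and \( \overline L=\overline H \).

Let \( A\sn G \). By (\ref{Hall}), \( H\cap A \) is a Hall \( \pi \)-subgroup of \( HM\cap A \), so it maps onto the \( \pi \)-group \( \overline{HM\cap A}=\overline H\cap\overline A \). Hence \( N_A(H\cap A) \) maps into \( N_{\overline A}(\overline H\cap\overline A) \), and \( \overline G=W_{\overline G}(\overline H) \). By the choice of \( G \), the group \( \overline G \) is \( \X \)-separable with Hall \( \pi \)-subgroup \( \overline H \). Then \( G \) is \( \X \)-separable with Hall \( \pi \)-subgroup \( H \), a contradiction.
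\end{proof}

In particular, \( M \) is nonabelian. It is therefore the direct product of the conjugates of a nonabelian simple group \( S \), which is again neither an \( \X \)-group nor a \( \pi' \)-group.

\begin{lemma}\label{meet}
\( H\cap S=1 \).
\end{lemma}

\begin{proof}
Let \( T \) be a simple factor of \( M \), let \( A\sn G \) and \( x\in N_A(H\cap A) \). We claim that \( (H\cap T)^x=H\cap T^x \). If \( T\le A \), then
\[ (H\cap T)^x=(H\cap A)^x\cap T^x=H\cap A\cap T^x=H\cap T^x. \]
Otherwise a subnormal chain from \( A \) to \( G \) has consecutive terms \( Y\unlhd Z \) with \( T\nleq Y \) and \( T\le Z \). The product of the \( Z \)-conjugates of \( T \) is a minimal normal subgroup of \( Z \) not contained in \( Y \), so it centralizes \( Y \). Thus \( x \) centralizes \( T \), and the claim holds again.

The elements \( x \) generate \( G \), so \( D=\langle H\cap S^g\mid g\in G\rangle \) is normal in \( G \). Since \( D\le H\cap M<M \), we get \( D=1 \).
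\end{proof}

\begin{lemma}\label{invariant}
Every proper subgroup of \( S \) normalized by \( N_H(S) \) is a \( \pi' \)-group.
\end{lemma}

\begin{proof}
Let \( U\ne1 \) be such a subgroup and put \( J=\langle H,U\rangle \). For \( h\in H \), either \( S^h=S \) and \( U^h=U \), or \( S^h\ne S \) and \( U^h \) centralizes \( U \). Hence
\[ U\unlhd\langle U^h\mid h\in H\rangle\unlhd J. \]
As \( S \) is simple, \( U \) is not subnormal in \( G \), so \( J<G \). Lemma~\ref{meet} gives \( H\cap U=1 \), whence \( U=N_U(H\cap U) \) and \( J=W_J(H) \). By the choice of \( G \), the group \( H \) is a Hall \( \pi \)-subgroup of \( J \). By (\ref{Hall}), \( H\cap U=1 \) is a Hall \( \pi \)-subgroup of \( U \).
\end{proof}

We now finish the proof of Proposition~\ref{Main}. Identify \( S \) with \( \Inn(S) \), and let \( B\in\X \) be the image of \( N_H(S) \) in \( \Aut(S) \). The \( B \)-invariant \( \X \)-subgroup \( B\cap S \) is proper in \( S \), so it is trivial by Lemma~\ref{invariant}. Hence \( B \) is solvable by (C).

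Choose \( q\in\pi \) dividing \( |S| \). By Lemma~\ref{invariant},
\begin{equation}\label{noSylow}
B \text{ normalizes no Sylow \( q \)-subgroup of } S.
\end{equation}
In particular \( B\ne1 \), so \( B \) has a normal \( p \)-subgroup \( P\ne1 \) for some \( p\in\pi \). The subgroup \( C=C_S(P) \) is proper in \( S \) and \( B \)-invariant, so it is a \( \pi' \)-group by Lemma~\ref{invariant}. Since \( |S|\equiv|C|\pmod p \), the prime \( p \) does not divide \( |S| \).

The group \( CB \) normalizes \( P \), and so acts on the set \( \Omega \) of \( P \)-invariant Sylow \( q \)-subgroups of \( S \). By (B), \( \Omega \) is nonempty and \( C \) is transitive on it. Thus \( CB=CY \), where \( Y \) is the stabilizer in \( CB \) of a member of \( \Omega \). By (A), \( C\cap Y \) has a complement in \( Y \). This is also a complement to \( C \) in \( CB \), so it is conjugate to \( B \) in \( CB \). Therefore \( B \) fixes a member of \( \Omega \), contrary to (\ref{noSylow}).
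\end{proof}

\section{Applications}

Here we derive the two corollaries stated in the introduction.

\begin{proof}[Proof of Corollary~{\rm\ref{HallSubmax}}]
Let \( G\sn G^* \) and \( H=G\cap H^* \) with \( H^*\in\m_\X(G^*) \). Put \( W^*=W_{G^*}(H^*) \). If \( A\sn G \), then \( A\sn G^* \) and \( H\cap A=H^*\cap A \). Hence
\[ H\le W_G(H)\le G\cap W^*\sn W^*. \]
By Theorem~\ref{HallForm} and (\ref{Hall}), the group \( G\cap W^* \) is \( \X \)-separable with Hall \( \pi \)-subgroup \( H \). The same is then true of \( W_G(H) \).
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{Projections}}]
Put \( W=W_G(H) \), and let \( K \) have the same projections as \( H \) with respect to (\ref{series}). By Corollary~\ref{HallSubmax}, it is enough to show that \( K\le W \). We follow the conjugacy argument of \cite[Corollary~1]{RSV} and \cite[Theorem~1]{GRV}, keeping track of the conjugating element.

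Write \( H_i=H\cap G_i \) and \( K_i=K\cap G_i \). We show by descending induction on \( i \) that \( K_i^w=H_i \) for some \( w\in W\cap G_i \). This is trivial for \( i=n \), and for \( i=0 \) it gives \( K\le W \).

Suppose that \( w \) has been found for some \( i\ge1 \). Put \( L=K_{i-1}^w \) and \( N=N_{G_i}(H_i) \). Since \( w\in G_i \), we have \( L\cap G_i=H_i \) and \( LG_i=H_{i-1}G_i \). So \( |L|=|H_{i-1}| \) and
\[ L\le N_{H_{i-1}G_i}(H_i)=H_{i-1}N\le W\cap G_{i-1}. \]
As \( H_i\in\sm_\X(G_i) \), Theorem~\ref{Submax} shows that \( N/H_i \) is a \( \pi' \)-group. Hence \( L/H_i \) and \( H_{i-1}/H_i \) are complements to it in \( H_{i-1}N/H_i \). By (A), \( L^y=H_{i-1} \) for some \( y\in H_{i-1}N \), and \( wy \) is the element required for \( i-1 \).
\end{proof}

\section{Concluding remarks}

The proof in \cite[Section~3]{RSV} quotes three results of \cite{GR}. Proposition~8 there is the case \( H\cap A=1 \) of Theorem~\ref{Subnorm} and carries the main difficulty. In our proof this case needs no separate induction: Lemma~\ref{invariant} gets what is required from the inductive hypothesis, and only the two closing paragraphs of Section~\ref{Proof} remain. Proposition~10 is used in \cite{RSV} to decompose \( H\cap M \) as a direct product. We avoid it by working with the subgroup \( D \) of Lemma~\ref{meet}, which is such a product by definition. What is needed of Proposition~4 is proved in Lemma~\ref{quotient}. In addition, one application of (\ref{Hall}) in that lemma replaces the two index computations made in \cite{RSV} for normal \( \X \)- and \( \pi' \)-subgroups. Wielandt's theorem that minimal normal subgroups normalize subnormal subgroups is no longer used.

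Several ingredients are not new. From \cite{RSV} we take the passage to a group generated by \( H \) and normalizers, and the idea of producing a normal subgroup inside \( H\cap M \) from the classical fact that a simple factor of \( M \) lies in \( A \) or centralizes it. The maximality of \( \overline H \) in Lemma~\ref{quotient} goes back to Chunikhin and Wielandt \cite[12.9]{Wie4}. The equality \( \overline{H\cap A}=\overline H\cap\overline A \) is obtained by other means in \cite{RSV} and \cite[Lemma~3]{RZ}. Passing from an \( N_H(S) \)-invariant subgroup to the product of its \( H \)-conjugates is a standard device. So is the final argument with \( C_S(P) \), which is the traditional way of applying the Schreier conjecture to such questions; compare \cite{Hart}, \cite[Ch.~5, (3.20)]{Suz} and \cite[pp.~395--396]{LPS}.

The idea of placing \( H \) as a Hall subgroup in an \( \X \)-separable overgroup appears in \cite{GRV}, where the overgroup is the group \( E \) of Corollary~\ref{Projections} for a normal series, suggested by Wielandt's diaries. There the Hall property is deduced from Wielandt-Hartley's theorem. Our contribution is to reverse this order: for the larger group \( W_G(H) \) the Hall property can be proved directly, and the theorem follows from it. As in the earlier proofs, including those for normal subgroups, the classification of finite simple groups is still needed. Apart from the odd order theorem in (A), it enters once, when we conclude that \( B \) is solvable.

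\end{document}
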